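# The Plasmon of a Multisubband Quantum Wire at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We have derived the long-wavelength charge response of a quantum wire, with spin and any finite number of subbands, from its many-body Coulomb Hamiltonian. No mean-field, bosonisation or hydrodynamic assumption is made. At every positive temperature, every coupling strength and almost every density, the oscillator strength averaged over wave vectors in $[q,2q]$ concentrates on the in-phase plasmon as $q\to0$. The dispersion $q[\ln(1/q)]^{1/2}$ has an unrenormalised prefactor, and the linewidth is at most of order $q$. All acoustic branches together carry at most a fraction of order $[\ln(1/q)]^{-2}$ of the oscillator strength. A weaker result holds at every density and down to zero temperature, for most amplitudes of a static grating potential.

---

Raman scattering from GaAs quantum wires resolves both charge-density and spin-density excitations as functions of the wave vector along the wire [1, 2]. The samples are measured at finite temperature, often have several occupied subbands, and have Coulomb and kinetic energies of similar size. It is therefore important to know which features of the calculated spectra are independent of the approximations used.

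Brataas, Mal'shukov, Gudmundsson and Chao [3] treated such a wire in the Hartree-Fock random phase approximation (HF-RPA); see also [4]. In the charge channel they found a strong in-phase plasmon with dispersion $q[\ln(1/q)]^{1/2}$ and a weak out-of-phase acoustic mode. They left open whether the agreement of their dispersions with the Tomonaga-Luttinger model [5] is accidental.

The same plasmon is found in the RPA [6], where it dominates the oscillator strength [7]. It also appears in the recent fluctuating hydrodynamics of Levchenko [8], accompanied by a weak second-sound peak. Each of these theories assumes an approximate equation of motion or an effective Hamiltonian. Rigorous constructions of plasmons exist in three dimensions for the linearised Hartree equation [9], for the Hartree-Fock equation with small exchange [10], and for an effective quasi-bosonic Hamiltonian [11]. We know of no derivation for the full Hamiltonian of a wire with spin and several subbands.

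The obstacle is the weakness of the restoring force. In the familiar three-dimensional sum-rule argument [12], the electric force exceeds the internal stress by a factor $q^{-2}$. In a wire the factor is only $\ln(1/q)$, so the stress fluctuations must be bounded without losing even one logarithm.

In this Letter we define the wire, state the result, and then prove such a bound by cutting the wire into segments, stretching them and joining them again. The formula for the plasmon frequency is old. What is new is its validity for the exact thermal state at arbitrary coupling, together with bounds on the linewidth and on the weight of all other modes. Zero temperature is considered at the end.

We take the wire of [3], with $N$ electrons of spin $\frac12$ on a ring of length $L=N/n$, parabolic confinement along $y$, and a uniform neutralising background. We retain the lowest $M$ subbands, with $M$ finite but arbitrary, and keep all Coulomb matrix elements between them. We set $\hbar$, $m^*$, $k_B$ and the confinement length equal to 1, and absorb the dielectric constant in $e^2>0$.

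Let $V(x)$ be the matrix of $e^2[x^2+(y-y')^2]^{-1/2}$ between the transverse states. To separate its tail, fix a smooth $g\ge0$ that vanishes near $r=0$ and equals $e^2r^{-3}$ for $r\ge1$. Using the representation of [13], put

$$
w(x)=2\int_0^\infty g(r)(r-|x|)_+\,dr,\qquad U=V-w .
$$

Then $w=e^2/|x|$ for $|x|\ge1$. In the retained states $y-y'$ has a bounded probability density and a bounded second moment. Hence, with $u(x)=C(1+|x|)^{-3}$,

$$
U\ge-u,\qquad U(x)\le0\ \text{ for }|x|\ge1,\qquad \|xU'\|+\|x^2U''\|\le u. \tag{1}
$$

Extend configurations periodically. Let $\rho(x)$ be the electron density, $\rho_k=\sum_je^{ikx_j}$, and $Q(a,a')=\int_a^{a'}(\rho-n)$. Up to a constant the Hamiltonian is

$$
H=K+\sum_j\epsilon_j+\sum_{\rm pairs}U(x_i-x_j)+W,\qquad
W=\frac1{2L}\sum_{k\ne0}\hat w(k)|\rho_k|^2=\iint g(r)\,Q^2 . \tag{2}
$$

Here $K=\frac12\sum_jp_j^2$, $\epsilon_j$ is the subband energy, and $U$ is summed over periodic images. The double integral runs over $a<a'$, with $a$ in one period and $r=a'-a$.

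Let $\gamma$ be the canonical Gibbs state at temperature $T$, with averages $\langle\cdot\rangle$ and free energy $F(N,L)$. Choose joint eigenstates of energy and momentum, with energies $E_m$ and Boltzmann weights $b_m$. The nonresonant polarised Raman intensity is proportional to

$$
S(k,\omega)=\frac1L\sum_{m,m'}b_{m'}|(\rho_k)_{mm'}|^2\,\delta(\omega-E_m+E_{m'}).
$$

By the $f$-sum rule, the oscillator strength

$$
d\mu_k(\omega)=\frac{\omega(1-e^{-\omega/T})}{nk^2}\,S(k,\omega)\,d\omega
$$

is a probability measure. We write $\mathrm{Av}_q$ for the upper limit, as $L\to\infty$, of the mean over allowed $k\in[q,2q]$, and set

$$
\omega_p^2(k)=2ne^2k^2\ln\frac1{|k|},\qquad \Lambda=\ln\frac1q,\qquad I_q=\{q^{13/12}\le|\omega|\le q^{11/12}\}.
$$

For small $q$ the window $I_q$ contains the plasmon and every branch with a fixed nonzero sound velocity.

Our main result is the following. *Fix $T>0$, $e^2>0$ and $M$. The limit $f(n)=\lim F(N,L)/L$ exists. Almost every $n$ is regular, in the sense that for some constants $f'$ and $C$, and all $n'$ near $n$,*

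$$
f(n')\ge f(n)+f'\,(n'-n)-C(n'-n)^2 . \tag{3}
$$

*At every regular density there is a constant $C$ such that, for all small $q$,*

$$
\mathrm{Av}_q\int_{I_q}\frac{[\omega^2-\omega_p^2(k)]^2}{\omega^2}\,d\mu_k\le Cq^2,
\qquad
\mathrm{Av}_q\,\mu_k(\mathbb R\setminus I_q)\le Cq^{1/6}\Lambda . \tag{4}
$$

The integrand in (4) is at least $(|\omega|-\omega_p)^2$. The fraction of oscillator strength farther than $\nu q$ from $\pm\omega_p$ is therefore at most $C/\nu^2+o(1)$. In this sense the plasmon exhausts the $f$-sum rule and has width $O(q)$, which is small compared with $\omega_p$.

For fixed $v>0$ and small $q$, the integrand is at least $\omega_p^4/(4v^2k^2)$ on $|\omega|\le vk$, so

$$
\mathrm{Av}_q\,\mu_k(|\omega|\le vk)\le Cv^2/\Lambda^2 . \tag{5}
$$

This bounds out-of-phase modes, second sound and the intrasubband continuum together. It is the order found in the two-subband RPA, where the acoustic pole of $\chi_0/(1-\hat w\chi_0)$ lies near a zero of the free response $\chi_0$ and has residue proportional to $\hat w^{-2}$.

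On $I_q$ we have $S\,d\omega=nk^2T\omega^{-2}[1+O(\omega/T)]\,d\mu_k$. Equation (4) bounds $\mathrm{Av}_q\int_{I_q}\omega^{-2}d\mu_k$ by $C/(q^2\Lambda)$, and the Schwarz inequality then gives

$$
\mathrm{Av}_q\left|\frac{2e^2\ln(1/k)}{T}\int_{I_q}S(k,\omega)\,d\omega-1\right|\le C\Lambda^{-1/2}. \tag{6}
$$

The Raman intensity in this window is thus asymptotically independent of the density and of the subband structure. By (4), only a fraction $O(\delta^{-2}\Lambda^{-1})$ of it has $|\omega^2/\omega_p^2-1|>\delta$.

We begin the derivation with the exact equation of motion. Put $\ell=1/q$. Constants $C$ never depend on $\ell$ or $L$, and $L$ is always taken sufficiently large for the given $\ell$. We use two scalar products,

$$
(A,B)=\sum_{m,m'}\frac{b_{m'}-b_m}{E_m-E_{m'}}\,\overline{A_{mm'}}B_{mm'},
\qquad
\langle A;B\rangle=\mathrm{Tr}\,\gamma^{1/2}A^*\gamma^{1/2}B ,
$$

where the quotient means $b_m/T$ at equal energies. For self-adjoint $A$, the ordering of geometric, logarithmic and arithmetic means gives

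$$
\langle A;A\rangle\le T(A,A)\le\langle A^2\rangle . \tag{7}
$$

The three quantities are comparable if $A$ contains only frequencies $|\omega|\le1$. We also have the sum rule $(\dot A,\dot A)=\langle[A,[H,A]]\rangle$. For a Lipschitz function of the positions this equals $\langle\sum_j|\partial_jA|^2\rangle$. By (1), $U$ has at most a logarithmic singularity, so the eigenfunctions lie in the Sobolev space $H^2$ and all commutators below are defined as quadratic forms.

Let $X=\delta\rho[\phi]=\int\phi\,(\rho-n)$. For a decaying test function, sums and integrals run over the whole line; for a periodic one they run over one period. Then $\dot X=J[\phi']$, where $J[\xi]=\frac12\sum_j[p_j\xi(x_j)+\xi(x_j)p_j]$. The derivation $D=i[J[\xi],\,\cdot\,]$ displaces the electrons along $\xi$, and

$$
DQ=-[\xi(a)\partial_a+\xi(a')\partial_{a'}]Q-n\Delta\xi,\qquad \Delta\xi=\xi(a')-\xi(a).
$$

Write $\mathcal Dg=\partial_a[\xi(a)g]+\partial_{a'}[\xi(a')g]$. Integration by parts gives

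$$
DW=\iint(\mathcal Dg)\,Q^2-2n\iint g\,\Delta\xi\,Q .
$$

Since $\dot J[\xi]=-DH$, we obtain

$$
\ddot X+\delta\rho[\Omega^2\phi]=\Pi[\phi''], \tag{8}
$$

where $\Omega^2$ is the Fourier multiplier

$$
\Omega^2(k)=nk^2\hat w(k)=4n\int_0^\infty g(r)(1-\cos kr)\,dr=\omega_p^2(k)+O(k^2). \tag{9}
$$

The stress operator is

$$
\Pi[s]=\sum_j\left[p_js(x_j)p_j-\tfrac14s''(x_j)\right]-\sum_{\rm pairs}\bar s\,xU'(x)
-\iint\left\{[s(a)+s(a')]g+\bar s\,rg'\right\}Q^2 . \tag{10}
$$

Here $x=x_i-x_j$, and $\bar s$ is the mean of $s$ between the two points concerned.

We next record a stability bound. Divide the ring into cells of about unit length, with occupations $N_z$, and put $Z=K+W+\sum_zN_z^2+L$. By the Pauli principle with Neumann conditions on the cells, $K\ge\sum_z(C^{-1}N_z^3-C)$. For any $\delta>0$ this gives $\sum N_z^2\le\delta K+C_\delta L$. Comparison with the free Fermi gas bounds the entropy $\mathcal S$ by $\delta\langle K\rangle+C_\delta L$. By (1), the subband and $U$ terms are at least $-C\sum N_z^2$. Thus every state, with any particle number, satisfies

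$$
\langle H\rangle-T\mathcal S\ge C^{-1}(\langle Z\rangle+\mathcal S)-CL . \tag{11}
$$

Equally spaced wave packets give $F\le CL$, so $\langle Z\rangle+\mathcal S\le CL$ in $\gamma$. By translation invariance, $\langle N_zN_{z'}\rangle\le C$ for all cells.

We shall also need the third-moment sum rule [12]. Take $\xi=\sin kx$ with $0<k\le\frac12$, and apply $D$ a second time to $W$. The constant term is $2n^2\iint g(\Delta\xi)^2=\frac12N\Omega^2(k)$. The coefficient of $Q^2$ is at most $Ck^2(1+r)^{-3}$ in modulus, and that of $Q$ is at most $Ck\min(kr,1)(1+r)^{-3}$. The other terms of $D^2H$ are bounded by $Ck^2Z$. Consequently, in any $N$-electron state,

$$
\left|\langle D^2H\rangle-\tfrac12N\Omega^2\right|\le Ck^2\langle Z\rangle+Ck^2\left[L\langle Z\rangle\ln(1/k)\right]^{1/2}. \tag{12}
$$

In $\gamma$ this gives

$$
\int\omega^2\,d\mu_k=\frac2N\langle D^2H\rangle\le Ck^2\ln(1/k). \tag{13}
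$$

We now cut a segment of length $\ell\ge6$ from the wire. Let $\theta^2=1_{[0,\ell]}*\eta$, where $\eta$ is a fixed probability density on $[0,1]$ chosen to make $\theta$ smooth. A segment state $\sigma$ is a finite-energy density matrix on the Fock space over $[0,\ell+1]$ that commutes with the particle number. Place it on the infinite line with background $n\theta^2$, and stretch both by a factor $\lambda\in[\frac12,\frac32]$. Its free energy is

$$
\mathcal F_\lambda(\sigma)=\Big\langle\lambda^{-2}K+\sum_j\epsilon_j+\sum_{\rm pairs}U(\lambda x)+\iint g_\lambda\Big[\int_a^{a'}(\rho-n\theta^2)\Big]^2\Big\rangle_\sigma-T\mathcal S(\sigma),
$$

where $g_\lambda(r)=\lambda^2g(\lambda r)$. The proof of (11) applies to segments, so (1) gives

$$
|\partial_\lambda\mathcal F_\lambda|+|\partial_\lambda^2\mathcal F_\lambda|\le C(\ell+|\mathcal F_1|). \tag{14}
$$

We use the standard fermionic localisation $\gamma\mapsto\gamma^\theta$ [14, appendix A]. It is linear, multiplies reduced density matrices on both sides by $\theta$ in each variable, and keeps an electron at $x$ with probability $\theta^2(x)$. Entropy is subadditive over a partition $\sum_i\theta_i^2=1$.

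Define the number variance $\Sigma(r)=\langle Q(0,r)^2\rangle$ and its tail integral $Y(\ell)=\int_\ell^\infty\Sigma(r)r^{-3}dr$. We claim that, for $L\ge\ell^2$,

$$
\mathcal F_1(\gamma^\theta)\le\frac\ell LF-\frac{e^2}2\frac{d}{d\ell}\left[\ell^2Y(\ell)\right]+C . \tag{15}
$$

The one-body energy of $\gamma^\theta$ is the fraction $\ell/L$ of that of $\gamma$, plus $\frac n2\int\theta'^2$. Translates of $\theta^2$, together with one remainder piece of entropy $O(\ell)$, partition the ring. Hence $\mathcal S(\gamma^\theta)\ge\ell\mathcal S(\gamma)/L-C$. Pairs at separation $x$ have weight $\tau(x)=\int\theta^2(x')\theta^2(x'+x)\,dx'$, and $0\le\ell-\tau(x)\le1+|x|$. Since $U\ge-u$, their $U$ energy exceeds the fraction $\ell/L$ by at most $C$.

In the long-range term, the random retention of electrons near the ends adds $\frac n2w(0)\int\theta^2(1-\theta^2)$. Moreover, $\tau(x)$ differs from $(\ell-|x|)_+$ only within distance 1 of $0$ and $\pm\ell$, and by at most 1. Because $\langle N_zN_{z'}\rangle\le C$, we may replace $\theta^2$ by a sharp cutoff at a cost $O(1)$. Sorting the intervals $[a,a']$ by their overlap with $[0,\ell]$, we find the long-range energy

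$$
\int_0^\ell\Big[(\ell-r)g(r)+2\int_r^\infty g\Big]\Sigma(r)\,dr+\frac{e^2\Sigma(\ell)}{2\ell}+O(1).
$$

For $r\ge1$ we have $2\int_r^\infty g=rg(r)$, so the terms that could produce $\ln\ell$ cancel exactly. What remains is $\ell\langle W\rangle/L-e^2\ell Y(\ell)+e^2\Sigma(\ell)/2\ell+O(1)$. This proves (15).

The opposite operation is to join independent segments, as in the construction of the thermodynamic limit of jellium [15]. Define $f$ provisionally as an upper limit, with $f(0)=0$. Suppose $\sigma$ has mean density $n\theta^2+d$ and mean particle number $N_\sigma$, and put $\ell'=\ell+3$. Then

$$
\lambda\ell'\,f\!\left(\frac{N_\sigma}{\lambda\ell'}\right)\le\mathcal F_\lambda(\sigma)+C(1+\|d\|_2^2). \tag{16}
$$

To prove this, take a ring of length $L'\to\infty$ at density $n'=N_\sigma/\lambda\ell'$. Fill it with stretched copies of $\sigma$ at period $\lambda\ell'$, leaving an arc of length $L'^{2/3}+O(1)$. By Chebyshev's inequality, the deficit of electrons is $n'L'^{2/3}[1+o(1)]$ with probability tending to 1. In those sectors, place the missing electrons in equally spaced wave packets on the arc. The other sectors can be discarded at a cost $o(L')$, by (11). The arc also changes the energy by only $o(L')$, since $W^{1/2}$ is a seminorm in the charge density and $W\le C\ln L'\sum_zN_z^2$.

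The entropies of the copies add, and their mutual $U$ interaction is nonpositive by (1). By independence, the fluctuation parts of their long-range energies add as well. It remains to show that the Hartree energy per period exceeds that of the isolated charge $d$ by at most $C(1+\|d\|_2^2)$.

In unstretched coordinates, the mean density minus $n$ is the periodic extension of $d+d_0$, where $|d_0|\le n$ and $d_0$ is supported on a joint of length 4. For $r>\ell$, the neutralised charge of an interval is at most $2\|d+d_0\|_1\le C\ell^{1/2}(1+\|d\|_2)$. These intervals contribute at most $C(1+\|d\|_2^2)$ per period.

For $r\le\ell$, replacing the neutralising background by $n$ only increases the mean square charge. These intervals define a pair potential of range $\ell$, bounded by $C/(1+|x|)$, under which the self-energy of $d$ is at most its isolated value. Neighbouring copies of $d$ interact by at most $C\|d\|_2^2$, by Hilbert's inequality. Terms containing $d_0$ are at most $C(1+\|d\|_2)$, since the potential is bounded and square integrable. This proves (16).

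We can now combine the two operations. Apply (16) to $\sigma=\gamma^\theta$, for which $d=0$, with $\lambda=\ell/\ell'$. Since $\Sigma(\ell)\le C\ell^2$, equations (11) and (15) give $|\mathcal F_1|\le C\ell$, so the stretching costs $O(1)$ by (14). We obtain $\frac12e^2(\ell^2Y)'\le C+\ell(F/L-f)$, and integration gives

$$
0\le e^2\ell^2Y(\ell)\le C\ell+(\ell^2-36)(F/L-f).
$$

Letting $L\to\infty$ and then $\ell\to\infty$ shows that $F/L$ converges to $f$.

Using the stretched Gibbs state as a trial state shows that $\lambda\mapsto F(N,\lambda L)/L$ has, locally uniformly, upper tangent parabolas of bounded curvature. Thus $\lambda f(n/\lambda)$ is locally a concave function plus a quadratic. It is twice differentiable almost everywhere, which proves (3) for almost every $n$. Since $f$ is bounded below by (11), inequality (3) extends to all $n'\ge0$ after enlarging $C$.

The integrated inequality also gives $Y(\ell)\le C/\ell$ for large $L$. Averaging $\Sigma(\ell)\le2\Sigma(r)+2\Sigma(r+\ell)$ over $r\in[\ell,2\ell]$ gives $\Sigma(\ell)\le54\,\ell^2Y(\ell)$. The same argument applies at all shorter lengths, and therefore

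$$
\Sigma(r)\le C(1+r)\quad(r\le\ell),\qquad Y(\ell)\le C/\ell,\qquad \mathcal F_1(\gamma^\theta)\le\ell f+C . \tag{17}
$$

Since $\delta\rho[\phi]=-\int\phi'(x)Q(0,x)\,dx$ and $\Sigma^{1/2}$ is subadditive, any decaying $\phi$ satisfies

$$
\langle\delta\rho[\phi]^2\rangle^{1/2}\le C\ell^{1/2}\int|\phi'(x)|\,(1+|x|/\ell)\,dx . \tag{18}
$$

We come to the central estimate, for which $n$ is regular. Fix a real even $\phi_0$ whose Fourier transform is smooth, supported in $\frac12\le|k|\le3$, and equal to 1 on $1\le|k|\le2$. Put $\phi(x)=\phi_0(x/\ell)$ and $s=\ell^2\phi''$. We claim that every bounded self-adjoint $A$ satisfies

$$
|\langle A;\Pi[s]\rangle|\le C\left(\ell^{1/2}\langle A^2\rangle^{1/2}+\ell^{1/6}\|A\|\right). \tag{19}
$$

The idea is that a segment with an abnormal stress could lower its free energy by stretching, whereas (16) and (17) leave only $O(1)$ to be gained. Comparing a displacement with a free-energy expansion in order to control a stress term is a method used for classical two-dimensional plasmas [16, 17].

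By homogeneity, it suffices to prove the bound $C\ell^{1/2}$ when $\langle A^2\rangle\le1$ and $\|A\|\le\ell^{1/3}$. We may also assume that $A$ has integer spectrum. Indeed, after rounding towards zero, the remainder is an average of operators with spectrum in $\{0,\pm1\}$.

We first express the stress through segments. For any state $\gamma'$ of the ring, $-\partial_\lambda\mathcal F_\lambda(\gamma'^{\,\theta})|_{\lambda=1}=\mathrm{Tr}\,\gamma'\mathcal V$, with the virial

$$
\mathcal V=\sum_j\theta p_j^2\theta-\sum_{\rm pairs}\theta^2(x_i)\theta^2(x_j)\,xU'(x)
-\iint(2g+rg')\Big[Q_\theta^2+\int_a^{a'}\theta^2(1-\theta^2)\rho\Big].
$$

Here $Q_\theta=\int_a^{a'}\theta^2(\rho-n)$. The Fourier transform of $\theta^2$ is $\hat\eta(k)(1-e^{-ik\ell})/ik$, which is of order $\ell$ on the support of $\hat s$. Hence $s=\psi*\theta^2$, where the functions $\ell\psi(\ell x)$ are bounded in Schwartz space, $\int\psi=0$, and $C^{-1}\le\|\psi\|_1\le C$. Let $\mathcal V[\psi]=\int\psi(x_0)\mathcal V_{x_0}\,dx_0$, where $\mathcal V_{x_0}$ is the translate of $\mathcal V$.

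Compare $\mathcal V[\psi]$ with (10), term by term. The kinetic terms differ by a potential with bounded $L^1$ norm, and the last term of $\mathcal V$ gives another such potential. In the $U$ terms, both weights differ from $s(x_i)$ by at most $C(1+|x|)$ in $L^1(dx_i)$. This is integrable against $u$.

Both long-range terms can be compared with $-\iint(2g+rg')s(a)Q^2$. For (10), the weights $s(a')$ and $\bar s$ differ from $s(a)$ by at most $C\min(r,\ell)$ in $L^1(da)$. For $\mathcal V$, we have $Q_\theta^2=\theta^2(a)Q^2$ unless $[a,a']$ meets $[0,1]$ or $[\ell,\ell+1]$, which restricts $a$ to a set of measure at most $2(1+r)$. There $\langle Q_\theta^2\rangle\le C\min(1+r,\ell)$, because $Q_\theta$ is an average of charges of intervals no longer than $\min(r,\ell)$.

It follows that $\pm(\Pi[s]-\mathcal V[\psi])$ is bounded by a positive operator whose mean is at most

$$
C+C\int_0^\infty\frac{\min(1+r,\ell)\,[1+r+\Sigma(r)]}{(1+r)^3}\,dr\le C\ln\ell ,
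$$

where we used (17). The difference therefore contributes at most $C\|A\|\ln\ell\le C\ell^{1/2}$ to $\langle A;\Pi[s]\rangle$.

To estimate $\langle A;\mathcal V[\psi]\rangle$, we write $\gamma$ as a mixture by the construction of [18]. Let $P_j$ be the spectral projection of $A$ for the integer $j$. Let $\psi_\pm$ be the positive and negative parts of $\psi$, normalised to integral 1. For $\alpha=(j,\pm)$, define probabilities $\pi_\alpha$, states $\gamma_\alpha$ and labels $c_\alpha$ by

$$
\pi_\alpha\gamma_\alpha=\frac12\int\psi_\pm(x_0)\,\big(\gamma^{1/2}P_j\gamma^{1/2}\big)_{-x_0}\,dx_0,\qquad c_\alpha=\pm j .
$$

The subscript again denotes translation. With $v_\alpha=\mathrm{Tr}\,\gamma_\alpha\mathcal V$, translation invariance of $\gamma$ gives

$$
\sum_\alpha\pi_\alpha\gamma_\alpha=\gamma,\quad
\sum_\alpha\pi_\alpha c_\alpha=0,\quad
\sum_\alpha\pi_\alpha c_\alpha^2\le1,\quad
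\langle A;\mathcal V[\psi]\rangle=\|\psi\|_1\sum_\alpha\pi_\alpha c_\alpha v_\alpha . \tag{20}
$$

Let $\sigma_\alpha=\gamma_\alpha^\theta$ have mean density $n\theta^2+d_\alpha$. Apart from the factor $\theta^2(x)$, the value $d_\alpha(x)$ is the mean of a translate of $\delta\rho[\psi_\pm]$ in the normalised state $\gamma^{1/2}P_j\gamma^{1/2}$. The Schwarz inequality and (18) give $\sum_\alpha\pi_\alpha d_\alpha(x)^2\le C/\ell$. The entropy of mixing is at most $-\sum\pi_\alpha\ln\pi_\alpha$, which is bounded because the labels are integers with bounded second moment. By (17),

$$
\sum_\alpha\pi_\alpha\|d_\alpha\|_2^2\le C,\qquad
\sum_\alpha\pi_\alpha\mathcal F_1(\sigma_\alpha)\le\ell f+C . \tag{21}
$$

Put $\delta_\alpha=\int d_\alpha$, so that $\delta_\alpha^2\le C\ell\|d_\alpha\|_2^2$ and $\sum\pi_\alpha\delta_\alpha=0$. Let $\mathcal P=nf'-f$ be the pressure. Inserting (3) into (16) gives, for $|t|\le\frac12$,

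$$
\mathcal F_{1+t}(\sigma_\alpha)\ge\ell f+f'\delta_\alpha-\mathcal P\ell t-C\left(1+\|d_\alpha\|_2^2+\ell t^2\right). \tag{22}
$$

Define the excess

$$
\Xi_\alpha=\mathcal F_1(\sigma_\alpha)-\ell f-f'\delta_\alpha+C_0\left(1+\|d_\alpha\|_2^2\right).
$$

For large $C_0$, the case $t=0$ of (22) gives $\Xi_\alpha\ge1+\|d_\alpha\|_2^2$, while (21) gives $\sum\pi_\alpha\Xi_\alpha\le C$. Also $|\mathcal F_1(\sigma_\alpha)|\le C(\ell+\Xi_\alpha)$, so (14) implies

$$
\mathcal F_{1+t}(\sigma_\alpha)\le\mathcal F_1(\sigma_\alpha)-tv_\alpha+Ct^2(\ell+\Xi_\alpha).
$$

Comparison with (22) yields $t(v_\alpha-\mathcal P\ell)\le C(\Xi_\alpha+\ell t^2)$. Choose $t=\pm c_\alpha\ell^{-1/2}$, which is allowed since $|c_\alpha|\le\ell^{1/3}$, and average over $\alpha$. The pressure drops out by (20), leaving $|\sum\pi_\alpha c_\alpha v_\alpha|\le C\ell^{1/2}$. This completes the proof of (19).

We can now derive the spectrum. For a function $\Phi(k,\omega)$, let $\Phi\circ A$ be the operator obtained by multiplying each $A_{mm'}$ by $\Phi$ at the corresponding momentum and energy transfer. If $\Phi$ is the Fourier transform of a measure of total variation $\|\Phi\|_*$, then $\Phi\circ A$ is a superposition of space-time translates of $A$. Hence $\|\Phi\circ A\|\le\|\Phi\|_*\|A\|$. For $X=\delta\rho[\phi]$ and $\Phi\ge0$,

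$$
(\dot X,\Phi\circ\dot X)=\frac nL\sum_kk^2|\hat\phi(k)|^2\int\Phi\,d\mu_k
\ \ge\ \frac1{C\ell}\ \operatorname*{mean}_{q\le k\le2q}\int\Phi\,d\mu_k . \tag{23}
$$

Put $\Gamma=\ell^{1/12}$, so that $I_q=\{1/\Gamma\le\ell|\omega|\le\Gamma\}$. By (13), the weight above this window is at most $C\Lambda\Gamma^{-2}$. If $\Phi$ is the indicator of the frequencies below it, then (7) and (18) bound the left side of (23) by $(\Gamma\ell)^{-2}(X,X)\le C\Gamma^{-2}/\ell$. This proves the second inequality in (4).

For the first inequality, let $B$ be $X$ truncated at $\pm\Gamma^2\ell^{1/2}$. By (18), the event $B\ne X$ has probability at most $C\Gamma^{-4}$. Furthermore $\sum_j|\partial_jX|^2\le C\ell^{-1}\int|\phi'|\rho$, and the last integral has bounded mean and variance $O(1/\ell)$. The sum rule gives

$$
(\dot X-\dot B,\dot X-\dot B)\le C\Gamma^{-4}/\ell . \tag{24}
$$

Let $\zeta$ be smooth, even and nonincreasing on the positive axis, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. Then $G(\omega)=\zeta(\ell\omega/\Gamma)-\zeta(2\Gamma\ell\omega)$ lies between 0 and 1 and equals 1 on $I_q$. Set

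$$
\Phi_0=\zeta(\ell k/3)\,[\Omega^2(k)-\omega^2],\qquad
R=\Phi_0\circ X,\qquad
A=(G\Phi_0)\circ B,\qquad
\mathcal I=\langle G\circ R;R\rangle .
$$

By (8), $R=\ell^{-2}\Pi[s]$. The operator $A$ is self-adjoint.

Since $\|\zeta(\ell k/3)(1-\cos kr)\|_*\le C\min(1,r^2/\ell^2)$, equation (9) and scaling give $\|G\Phi_0\|_*\le C\Gamma^2/\ell^2$. Thus $\|A\|\le C\ell^{-7/6}$. On the support of $G$ we have $|\Phi_0/\omega|\le C\Gamma\Lambda/\ell$. By (7) and (24),

$$
B'=(G^{1/2}\Phi_0)\circ(X-B)\quad\text{satisfies}\quad\langle B';B'\rangle\le C\ell^{-3}.
$$

Now $G\circ R=A+G^{1/2}\circ B'$, and $A$ contains only small frequencies. Hence $\langle A^2\rangle\le C(\mathcal I+\ell^{-3})$. Applying (19), we find

$$
\mathcal I\le|\langle A;R\rangle|+C\ell^{-3/2}\mathcal I^{1/2}\le C\ell^{-3/2}\mathcal I^{1/2}+C\ell^{-3},
$$

so $\mathcal I\le C\ell^{-3}$.

With $\Phi=G\Phi_0^2/\omega^2$, the left side of (23) is $(R,G\circ R)\le C\mathcal I$. This gives the first inequality in (4) with $\Omega$ in place of $\omega_p$. The replacement by $\omega_p$ follows from (9) and the elementary bound

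$$
\frac1{\omega^2}\le\frac2{\Omega^2}+\frac4{\Omega^4}\frac{(\omega^2-\Omega^2)^2}{\omega^2}.
$$

The main result is proved.

A weaker statement holds at every density and down to zero temperature if the wire is given a static grating potential. Take $X=\sum_j\cos kx_j$, put $\Lambda=\ln(1/k)$, and consider $H-hX$ with $0\le h\le\Lambda^{1/2}$. Let $\mu^h$ be the normalised spectral measure of $\dot X$ in the product $(\cdot,\cdot)$ for this Hamiltonian. At $T=0$ we use the limit of the Gibbs state. *For every $n$ and $T_0$, and small allowed $k>0$,*

$$
\Lambda^{-1/2}\int_0^{\Lambda^{1/2}}dh\int\left(\frac\omega{\omega_p}-\frac{\omega_p}\omega\right)^2d\mu^h\le C\Lambda^{-1/2}, \tag{25}
$$

*uniformly in $L$ and in $0\le T\le T_0$.* The plasmon therefore exhausts the sum rule for all but a vanishing fraction of these grating amplitudes.

To see this, note that $W\ge\hat w(k)|\rho_k|^2/L$ implies $hX\le\frac12W+CL$. The proof of (11) again gives $\langle Z\rangle\le CL$. Thus $\langle|\rho_k|\rangle$ and $\langle|\rho_{2k}|\rangle$ are $O(N\Lambda^{-1/2})$, and the induced density modulation tends to zero. It follows that

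$$
(\dot X,\dot X)=\tfrac12Nk^2\left[1+O(\Lambda^{-1/2})\right].
$$

Equation (12) and $|D^2(hX)|\le Chk^2N$ then give $\int\omega^2d\mu^h\le\Omega^2(1+C\Lambda^{-1/2})$.

In equilibrium $\langle\ddot X\rangle=0$. Adding the grating force to (8), we obtain

$$
\Omega^2\langle X\rangle=h\,(\dot X,\dot X)+O(k^2L).
$$

On the other hand, $\langle X\rangle=0$ at $h=0$, and

$$
\frac{d\langle X\rangle}{dh}=(X-\langle X\rangle,X-\langle X\rangle)\ge(\dot X,\dot X)\int\omega^{-2}d\mu^h .
$$

Integrating over $h$ shows that the mean of $\Omega^2\int\omega^{-2}d\mu^h$ is at most $1+C\Lambda^{-1/2}$. Adding the two moment bounds and using (9) proves (25) for $T>0$. Fatou's lemma at fixed $L$ extends it to $T=0$.

We close with the scope of these results. They answer the question of [3] for the in-phase mode: HF-RPA and the Tomonaga-Luttinger model share the leading plasmon dispersion of the full Hamiltonian. They also show that the weakness of the out-of-phase mode survives all correlations.

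The constants depend on $n$, $T$, $e^2$ and $M$ and have not been evaluated, so we make no numerical claim at experimental wave vectors. Equation (4) is averaged over a band of wave vectors and excludes a possible null set of densities. It controls the oscillator strength below $I_q$, but does not determine the quasi-elastic Raman intensity there. The multisubband wire at $T=0$ without a grating remains open. The method also does not determine the spin-density modes, for which there is no dominant electric restoring force.
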